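# Sharp local uniqueness and support theorems for the Gaussian Radon transform

Claude

*Autonomous unpublished manuscript*

**Abstract.** Holmes and Sengupta proved that a bounded continuous function on an abstract Wiener space vanishes off a bounded closed convex set $K$ if its Gaussian Radon transform vanishes on every hyperplane missing $K$. We show that far less data suffices. For $f\in L^p$, $p>1$, and every direction outside the span of a Gaussian bounded (GB) set, the transform in that direction is either zero almost everywhere or nonzero almost everywhere. This description of the exceptional directions is optimal. It yields a necessary and sufficient condition for a bounded convex "window" of hyperplanes to determine $f$. We also find all closed convex sets, bounded or not, for which the Holmes–Sengupta theorem holds. Finally, we show that the hyperplanes tangent to any cap of a single centred sphere determine a bounded continuous function.

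## 1. Introduction

### 1.1 Setting

Let $H$ be a real, separable, infinite-dimensional Hilbert space with norm $\|\cdot\|$ and unit sphere $S$. Let $B$ be its completion in a measurable norm $|\cdot|_B$. Let $\mu$ be Wiener measure on $B$, with expectation $\mathbb E$. We regard $B^*$ as a subspace of $H$. For $w\in H$, let $X_w$ be the Paley–Wiener functional, so that $\mathbb E X_vX_w=\langle v,w\rangle$. Standard facts about Gaussian measures can be found in [3].

For $w\neq0$ and $t\in\mathbb R$, put $P(w,t)=\{x\in H:\langle w,x\rangle=t\}$. For $u\in S$, the measure $\mu_{P(u,t)}$ of Holmes and Sengupta [10] is the law under $\mu$ of $x-X_u(x)u+tu$. The *Gaussian Radon transform* is $Gf(P)=\int f\,d\mu_P$. We write
$$G_wf(t)=Gf(P(w,t)).$$
The vector $x-X_uu$ is independent of $X_u$. Hence, for $f\in L^1(\mu)$, the function $G_wf$ is defined almost everywhere and
$$G_wf(X_w)=\mathbb E[f\mid X_w].\tag{1}$$

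### 1.2 Previous results

The main theorem of [10] is the following analogue of Helgason's support theorem [8].

> **Theorem (Holmes–Sengupta).** Let $f$ be bounded and continuous on $B$, and let $K\subset H$ be closed, bounded and convex. If $Gf(P)=0$ for every hyperplane $P$ of $H$ disjoint from $K$, then $f=0$ on $B\setminus K$.

Such a set $K$ is compact in $B$, hence nowhere dense. The conclusion is therefore equivalent to $f\equiv0$.

Support theorems of the same type were proved by Becnel and Sengupta [2] for Hilbert spaces and by Becnel [1] for white noise test functions. Bogachev and Lukintsova [4, 12] obtained support results for Radon transforms associated with more general Radon measures; for these two papers I rely on the account in [13, §1.2]. Holmes [9] established (1) for $f\in L^2(\mu)$ and recovered such $f$ from the values of $Gf$ on all hyperplanes. I know of no earlier result that treats the local data considered below or gives a necessary and sufficient condition.

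### 1.3 New results

A set $D\subset H$ is a *GB set* (Dudley [7]) if
$$\ell(D):=\sup_{F\subset D\text{ finite}}\mathbb E\max_{w\in F}|X_w|<\infty .$$
Translates, dilates and closed absolutely convex hulls of GB sets are GB. By Sudakov's inequality, GB sets are relatively compact. An ellipsoid with semiaxes $a_n$ is GB exactly when $\sum a_n^2<\infty$.

Define the set of *exceptional directions* of $f\in L^1(\mu)$ by
$$\Sigma(f)=\{w\ne0:\ G_wf\text{ vanishes on a set of positive Lebesgue measure, but not a.e.}\}.$$
It is invariant under multiplication by nonzero scalars.

**Theorem 1 (zero–one law).**

1. If $f\in L^p(\mu)$ for some $p>1$, then $\Sigma(f)\subset\operatorname{span}D$ for some compact, absolutely convex GB set $D$.
2. Conversely, for every GB set $D$ there is an indicator function $f$ with $\Sigma(f)\supset(\operatorname{span}D)\setminus\{0\}$.
3. If $f\in L^1(\mu)$, then $\Sigma(f)$ is contained in a countable union of compact subsets of $H$.

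**Corollary 2.** Let $W\subset H\setminus\{0\}$. Suppose that for each $w\in W$ the function $G_wf$ vanishes on some set of positive measure, which may depend arbitrarily on $w$. Then $f=0$ a.e. in each of the following cases:

1. $f\in L^1(\mu)$ and $W$ is residual in $H$;
2. $f\in L^p(\mu)$ for some $p>1$ and $W$ is nonmeagre in $H$.

Either case contains the Holmes–Sengupta theorem, whose hypothesis makes every $G_wf$ vanish on two half-lines. By case 2, every nonempty open set of hyperplanes, however small, determines $f\in L^p$. The next theorem gives the exact threshold for convex sets of directions.

**Theorem 3 (windows).** Let $C\subset H\setminus\{0\}$ be nonempty, bounded, convex and closed in $H$. Let $I$ be a nonempty bounded open interval, and let $1<p\le\infty$. The following are equivalent.

- (a) If $f\in L^p(\mu)$ and $G_wf=0$ a.e. on $I$ for every $w\in C$, then $f=0$ a.e.
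- (b) If $f\in L^p(\mu)$ and each $G_wf$, $w\in C$, vanishes on some set of positive measure, then $f=0$ a.e.
- (c) The span of $C$ is dense in $H$, and $C$ is not a GB set.

For $p=1$, statement (a) can fail even when $C$ is a ball.

For example, let $(e_n)_{n\ge0}$ be an orthonormal basis and let $(a_n)$ be positive and bounded. The ellipsoid
$$C=e_0+\Big\{\sum_{n\ge1}a_nc_ne_n:\sum c_n^2\le1\Big\}$$
satisfies (a) if and only if $\sum a_n^2=\infty$. In particular, a compact family of hyperplanes can determine every $f\in L^p$.

The last two theorems concern the class $C_b(B)$ of bounded continuous functions used in [10].

**Theorem 4 (arbitrary convex sets).** Let $K$ be a nonempty, closed, convex, proper subset of $H$. The following are equivalent.

- (a) Every $f\in C_b(B)$ whose transform vanishes on all hyperplanes of $H$ disjoint from $K$ is zero on $H\setminus K$, and hence off the closure of $K$ in $B$.
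- (b) $K$ contains no line parallel to a nonzero vector of $B^*$.

This covers, for instance, $K=\{x\in H:|x|_B\le1\}$, for which $f$ need not vanish identically. It also covers the cone of nonnegative paths in the Cameron–Martin space of Brownian motion. In contrast with finite dimensions, $K$ may contain lines.

**Theorem 5 (one hyperplane per direction).** Let $r>0$, and let $O$ be a nonempty relatively open subset of $S$. If $f\in C_b(B)$ and $Gf(P(u,r))=0$ for all $u\in O$, then $f\equiv0$.

The main idea is in the proof of Theorem 1. By Beurling's theorem, a nonzero function that vanishes on a set of positive measure must carry substantial mass at high frequencies, as measured by a logarithmic integral. A Bessel-type inequality shows that few well-separated directions can carry such mass. The resulting nets turn Beurling's integral into the generic chaining sum, which controls Gaussian suprema.

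## 2. Four lemmas

Let $\varphi$ be the standard normal density. For $u\in S$ put $R_uf=\varphi\cdot G_uf$. By (1), this is the density of the image of $f\mu$ under $X_u$. Jensen's inequality and the bound $\varphi\le1$ give
$$\|R_uf\|_{L^p(\mathbb R)}\le\|f\|_{L^p(\mu)}\qquad(1\le p<\infty).$$
With the convention $\widehat U(\xi)=\int U(t)e^{-i\xi t}dt$, we have $\widehat{R_uf}(\xi)=\mathbb E[fe^{-i\xi X_u}]$.

Fix an even $\chi\in C_c^\infty((-2,2))$ with $0\le\chi\le1$ and $\chi=1$ on $[-1,1]$. Let $T_\lambda$ be the Fourier multiplier with symbol $1-\chi(\xi/\lambda)$. Its norm on $L^1(\mathbb R)$ is at most a constant $c_0\ge1$ independent of $\lambda$.

In Lemmas 6 and 7, $1<p\le2$ and $q=p/(p-1)$.

**Lemma 6.** Let $u_1,\dots,u_n\in S$ satisfy $\|u_i\pm u_j\|\ge r$ for $i\ne j$ and both signs. Let $\lambda_1,\dots,\lambda_n\ge\lambda>0$. Then
$$\Big(\frac1n\sum_{i=1}^n\|T_{\lambda_i}R_{u_i}f\|_p^p\Big)^{1/p}\le c_0\Big(\frac1n+e^{-\lambda^2r^2/4}\Big)^{1/q}\|f\|_p .$$

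*Proof.* Put $\rho_{ij}=\langle u_i,u_j\rangle$. For $i\ne j$ we have $1-\rho_{ij}^2\ge1-|\rho_{ij}|\ge r^2/2$.

Give $\Omega=\{1,\dots,n\}\times\{\xi:|\xi|\ge\lambda\}$ the product of counting measure and Lebesgue measure. The functions $e_{j,\xi}=\exp(i\xi X_{u_j})$ in $L^2(\mu)$ have Gram kernel
$$\langle e_{j,\xi},e_{k,\eta}\rangle=e^{-\|\xi u_j-\eta u_k\|^2/2}=e^{-(\eta-\rho_{jk}\xi)^2/2}\,e^{-\xi^2(1-\rho_{jk}^2)/2}.$$
This kernel is positive and symmetric. For $(j,\xi)\in\Omega$, its integral over $(k,\eta)\in\Omega$ is at most
$$\Lambda=\sqrt{2\pi}\,\big(1+ne^{-\lambda^2r^2/4}\big).$$
Schur's test gives $\|\int_\Omega a(\omega)e_\omega\,d\omega\|_2^2\le\Lambda\|a\|_2^2$ for all $a\in L^2(\Omega)$ of bounded support. By duality,
$$\sum_j\int_{|\xi|\ge\lambda}|\widehat{R_{u_j}f}(\xi)|^2d\xi\le\Lambda\|f\|_2^2 .$$

Now consider the map $f\mapsto(T_{\lambda_j}R_{u_j}f)_{j\le n}$, with normalized counting measure on the index $j$. By Plancherel's theorem its $L^2\to L^2$ norm is at most $(1/n+e^{-\lambda^2r^2/4})^{1/2}$. Its $L^1\to L^1$ norm is at most $c_0$. The Riesz–Thorin theorem, with interpolation parameter $2/q$, gives the result. ∎

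The next lemma is a form of Beurling's quasianalyticity theorem [11, Ch. VII]. We prove the version we need by his harmonic measure method.

**Lemma 7.** Suppose that $U\in L^1(\mathbb R)\cap L^p(\mathbb R)$ vanishes on a set of positive measure, but not a.e. Put
$$\varepsilon(\lambda)=\|T_\lambda U\|_p,\qquad m(\lambda)=\min\{\lambda,\ \log^+(1/\varepsilon(\lambda))\}.$$
Then $\int_1^\infty m(\lambda)\lambda^{-2}d\lambda<\infty$.

*Proof.* Translation and reflection of $U$ do not change $\varepsilon$. We may therefore assume that $0$ is a density point of $E=\{U=0\}$, and that $U$ is not a.e. zero on $(0,\infty)$.

Let $\Pi_y(t)=y/(\pi(t^2+y^2))$ and $\omega_y=\int_E\Pi_y$. Since $\omega_y\ge|E\cap[-y,y]|/(2\pi y)$, there is $\kappa\in(0,\frac12]$ with $\omega_y\ge\kappa$ for all $0<y\le1$.

Fix $\lambda\ge1$, and write $\varepsilon=\varepsilon(\lambda)$ and $b=\max(1,\|U\|_1)$. Define the entire function
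$$W(z)=\frac1{2\pi b\lambda}\int_{-2\lambda}^{2\lambda}\chi(\xi/\lambda)\widehat U(\xi)e^{i(\xi+2\lambda)z}d\xi .$$
Then $|W|\le1$ on the closed upper half-plane, and a.e. on $\mathbb R$,
$$U(t)=T_\lambda U(t)+b\lambda e^{-2i\lambda t}W(t).\tag{2}$$
In particular $|W|\le|T_\lambda U|$ a.e. on $E$. By Hölder's inequality,
$$\int_E|W|\Pi_y\le\varepsilon\|\Pi_y\|_q\le\varepsilon/y\qquad(0<y\le1).$$
The Poisson inequality for $\log|W|\le0$, followed by Jensen's inequality, gives
$$\log|W(iy)|\le\int_E\log|W|\;\Pi_y\le\omega_y\log\frac{\varepsilon}{\kappa y}.$$
Since also $|W|\le1$ and $\omega_y\ge\kappa$, we obtain
$$|W(iy)|\le\big(\varepsilon/(\kappa y)\big)^\kappa\qquad(0<y\le1).\tag{3}$$

Let $\Psi(\zeta)=\int_0^\infty U(t)e^{-t}e^{i\zeta t}dt$. By (2),
$$|\Psi(3\lambda)|\le\varepsilon+b\lambda\Big|\int_0^\infty W(t)e^{(i\lambda-1)t}dt\Big|.$$
Move the contour to the segment $[0,i]$ followed by the half-line $i+[0,\infty)$. By (3), the segment contributes at most $2(\varepsilon/\kappa)^\kappa$. The half-line contributes at most $e^{-\lambda}$. Using the trivial bound $|\Psi|\le b$ when $\varepsilon>1$, we conclude that
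$$|\Psi(3\lambda)|\le c\lambda e^{-\kappa m(\lambda)}\qquad(\lambda\ge1),$$
with $c$ independent of $\lambda$. Thus $\kappa m(\lambda)\le\log(c\lambda)-\log|\Psi(3\lambda)|$.

The function $\Psi$ is bounded and analytic on $\{\operatorname{Im}\zeta>-1\}$, and it is not identically zero. Hence $\log|\Psi(\xi)|/(1+\xi^2)$ is integrable on $\mathbb R$. The lemma follows. ∎

The third lemma is the generic chaining bound of Fernique and Talagrand [16].

**Lemma 8.** Let $\mathcal N_k\subset H$, $k\ge0$, be nonempty finite sets with $\log|\mathcal N_k|\le c2^k$. Put
$$\gamma(u)=\sum_{k\ge0}2^{k/2}\operatorname{dist}(u,\mathcal N_k).$$
Then $\{u:\gamma(u)\le n\}$ is a GB set for every $n$.

*Proof.* Let $Y$ be the supremum of $|X_{a-a'}|/(2^{k/2}\|a-a'\|)$ over all $k\ge0$, $a\in\mathcal N_{k+1}$ and $a'\in\mathcal N_k$ with $a\ne a'$. The union bound gives
$$\mu(Y>s)\le2\sum_k\exp\big((3c-s^2/2)2^k\big),$$
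so $\mathbb EY<\infty$.

If $\gamma(u)\le n$, choose $a_k\in\mathcal N_k$ nearest to $u$. Then $a_k\to u$ and $\sum_k2^{k/2}\|a_{k+1}-a_k\|\le2n$. Telescoping gives $|X_u|\le\max_{a\in\mathcal N_0}|X_a|+2nY$ a.s. The right side is integrable and does not depend on $u$. ∎

The last lemma is a standard moment argument of Cramér–Wold type; compare [6]. For a closed subspace $M\subset H$, let $\mathcal F_M=\sigma(X_v:v\in M)$.

**Lemma 9.** Let $f\in L^p(\mu)$ with $p>1$. Let $C\subset H$ be nonempty and convex, with closed span $M$. If $\mathbb E[fX_w^k]=0$ for all $w\in C$ and $k\ge0$, then $\mathbb E[f\mid\mathcal F_M]=0$.

*Proof.* For $w_1,\dots,w_n\in C$, the homogeneous polynomial $s\mapsto\mathbb E[f(\sum s_jX_{w_j})^k]$ vanishes on the standard simplex. It therefore vanishes on the positive orthant, and so identically. Summing the exponential series, which Hölder's inequality permits, gives $\mathbb E[fe^{iX_v}]=0$ for $v\in\operatorname{span}C$. By continuity this holds for all $v\in M$. Uniqueness of Fourier transforms completes the proof. ∎

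## 3. Proof of Theorem 1

### Part 1

We may assume that $p\le2$ and $\|f\|_p\le1/(2c_0)$. For integers $j,k\ge0$ let
$$S_{k,j}=\big\{u\in S:\ \|T_\lambda R_uf\|_p>e^{-2^k}\text{ for some }\lambda\ge2^j\big\},\qquad r_{k,j}=2\sqrt q\;2^{k/2-j}.$$

*Step 1: construction of nets.* Suppose that $u_1,\dots,u_n\in S_{k,j}$ are $r_{k,j}$-separated in the sense of Lemma 6. If $n\ge e^{q2^k}$, that lemma with $\lambda=2^j$ gives
$$e^{-2^k}<\tfrac12\big(2e^{-q2^k}\big)^{1/q}\le e^{-2^k},$$
which is impossible. A maximal separated family in $S_{k,j}$ therefore has fewer than $e^{q2^k}$ elements. Together with its negatives, it forms an $r_{k,j}$-net for $S_{k,j}$.

Let $\mathcal N_k$ consist of $0$ and these nets for $k\le j\le2k$. Then $|\mathcal N_k|\le1+2(k+1)e^{q2^k}$, so Lemma 8 applies. Moreover,
$$2^{k/2}\operatorname{dist}(u,\mathcal N_k)\le2\sqrt q\;2^{k-j}\qquad(u\in S_{k,j},\ k\le j\le2k).\tag{4}$$

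*Step 2: $\gamma(u)<\infty$ for $u\in\Sigma(f)\cap S$.* Lemma 7 applies to $U=R_uf$. Let $j_k$ be the least integer $j\ge k$ with $u\notin S_{k,j}$, and put $j_k=\infty$ if there is none.

If $\lambda\ge2^{j_k}$, then $\varepsilon(\lambda)\le e^{-2^k}$ and $\lambda\ge2^k$, so $m(\lambda)\ge2^k$. Consequently
$$\sum_k2^k\,\mathbf 1_{\{\lambda\ge2^{j_k}\}}\le2m(\lambda).$$
Integrating against $\lambda^{-2}d\lambda$ over $[1,\infty)$ gives
$$\sum_k2^{k-j_k}<\infty.\tag{5}$$
In particular $j_k>k$ for all large $k$. For such $k$, the integer $j=\min(j_k-1,2k)$ lies in $[k,2k]$, and $u\in S_{k,j}$. By (4),
$$2^{k/2}\operatorname{dist}(u,\mathcal N_k)\le2\sqrt q\,\big(2^{k+1-j_k}+2^{-k}\big).$$
By (5) the right side is summable, so $\gamma(u)<\infty$.

*Step 3: conclusion.* By Lemma 8, the sets $D_n=\{\gamma\le n\}$, $n\ge1$, are GB. By Step 2 they cover $\Sigma(f)\cap S$. Let $D$ be the closed absolutely convex hull of
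$$\bigcup_{n\ge1}2^{-n}(1+\ell(D_n))^{-1}D_n .$$
Then $\ell(D)\le1$, so $D$ is GB and compact. Its span contains $\Sigma(f)$.

### Part 2

Let $D'$ be a countable dense subset of $D$. The variable $\sup_{w\in D'}|X_w|$ is integrable. Hence, for some $b$, the event $A=\{\sup_{w\in D'}|X_w|\le b\}$ has positive measure.

By approximation and linearity, $X_w$ is essentially bounded on $A$ for each $w\in\operatorname{span}D$. If $w\ne0$, then by (1) the function $G_w\mathbf 1_A$ vanishes a.e. outside a bounded interval. It is not a.e. zero, because $\mu(A)>0$. Thus $w\in\Sigma(\mathbf 1_A)$.

### Part 3

Suppose that $u_n\in S$ converge weakly to $w$, with $\|w\|<1$. Let $\varphi_\sigma$ be the centred normal density of variance $\sigma^2=1-\|w\|^2$, and put
$$\Phi f(t)=\mathbb E[f\varphi_\sigma(t-X_w)].$$
We claim that
$$R_{u_n}f\to\Phi f\quad\text{in }L^1(\mathbb R).\tag{6}$$
The operators $R_{u_n}$ and $\Phi$ are contractions from $L^1(\mu)$ to $L^1(\mathbb R)$. It is therefore enough to check (6) for the functions $f=\exp(X_h-\|h\|^2/2)$, $h\in H$, whose span is dense. For these,
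$$R_{u_n}f(t)=\varphi(t-\langle u_n,h\rangle),\qquad \Phi f(t)=\varphi(t-\langle w,h\rangle),$$
and (6) is clear.

For $k\ge1$, let $\Sigma_k$ be the set of $u\in S$ such that $\|R_uf\|_1\ge1/k$ and $R_uf$ vanishes on a subset of $[-k,k]$ of measure at least $1/k$. These sets cover $\Sigma(f)\cap S$.

Suppose that the sequence above lies in $\Sigma_k$. By (6), $\|\Phi f\|_1\ge1/k$. The function $\Phi f$ is entire, so it is nonzero a.e. Choose $\delta>0$ such that $\{t\in[-k,k]:|\Phi f(t)|<\delta\}$ has measure less than $1/(2k)$. Then $\|\Phi f-R_{u_n}f\|_1\ge\delta/(2k)$ for every $n$, contradicting (6).

Thus every weakly convergent sequence in $\Sigma_k$ has a limit of norm one, and so converges in norm. Hence $\overline{\Sigma_k}$ is compact. Finally, $\Sigma(f)$ is covered by the compact sets $[0,n]\cdot\overline{\Sigma_k}$, $n,k\ge1$. ∎

## 4. Proofs of Corollary 2 and Theorem 3

For $f\in L^1(\mu)$ define the closed cone
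$$N(f)=\{w\in H:\mathbb E[fe^{i\xi X_w}]=0\text{ for all }\xi\in\mathbb R\}.$$
A nonzero $w$ belongs to $N(f)$ exactly when $G_wf=0$ a.e. If $N(f)=H$, then $f=0$ a.e.

If $f\in L^p$ with $p>1$ and $w\in N(f)$, differentiation in $\xi$ shows that all moments $\mathbb E[fX_w^k]$ vanish. Lemma 9 therefore gives the following fact.

**(∗)** *If $f\in L^p(\mu)$, $p>1$, and $N(f)$ contains a convex set with dense span, then $f=0$ a.e.*

**Proof of Corollary 2.** We have $W\subset N(f)\cup\Sigma(f)$. By Theorem 1, $\Sigma(f)$ is meagre, since compact subsets of $H$ are nowhere dense. In case 1, $N(f)$ is closed and residual, so it equals $H$. In case 2, $N(f)$ is closed and nonmeagre, so it contains a ball, and (∗) applies. ∎

**Proof of Theorem 3.** Clearly (b) implies (a).

*(c) implies (b).* Let $f$ satisfy the hypothesis of (b), and take $D$ from Theorem 1. Then
$$C\setminus N(f)\subset\Sigma(f)\subset\bigcup_nnD.$$
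The set $C\setminus N(f)$ is open in the complete metric space $C$. Suppose it is nonempty. By Baire's theorem, some $nD$ contains a relative neighbourhood in $C$ of some point $w_0\in C$. Since $C$ is bounded and convex, this neighbourhood contains $w_0+\eta(C-w_0)$ for small $\eta>0$. Then $C$ is GB, contrary to (c). Hence $C\subset N(f)$, and (∗) gives $f=0$ a.e.

*(a) implies (c).* If some $v\ne0$ is orthogonal to $C$, then $f=\operatorname{sign}X_v$ has $G_wf=0$ a.e. for all $w\in C$. So (a) fails.

Suppose next that $C$ is GB. Let $C'$ be a countable dense subset of $C$, and choose $b$ with $\mu(\sup_{w\in C'}|X_w|\le b)>0$. Let $h$ be the point of $C$ nearest to $0$, so that $\langle w,h\rangle\ge\|h\|^2>0$ on $C$. Choose $s>0$ with $s\|h\|^2-b\ge\sup I$. The Cameron–Martin theorem, applied to translation by $sh$, shows that
$$A=\{X_w\ge\sup I\text{ for all }w\in C'\}$$
has positive measure. For every $w\in C$ we have $X_w\ge\sup I$ a.e. on $A$. Hence $G_w\mathbf 1_A=0$ a.e. on $I$, and again (a) fails.

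*Failure for $p=1$.* Take orthonormal vectors $e_1,e_2$. Take a nonzero real Schwartz function $g$ on $\mathbb R^2$ whose Fourier transform is supported in $\{|\xi_2|>|\xi_1|\}$. Then
$$f=\frac{g(X_{e_1},X_{e_2})}{\varphi(X_{e_1})\varphi(X_{e_2})}$$
is a nonzero element of $L^1(\mu)$. With $w_j=\langle w,e_j\rangle$,
$$\mathbb E[fe^{-i\xi X_w}]=\widehat g(\xi w_1,\xi w_2)\,e^{-\xi^2(\|w\|^2-w_1^2-w_2^2)/2}.$$
This vanishes for all $\xi$ whenever $|w_2|\le|w_1|$. In particular $G_wf=0$ a.e. for every $w$ in the ball $\|w-e_1\|\le\frac12$. ∎

## 5. Proof of Theorem 4

*(a) implies (b).* Suppose that $K$ contains a line parallel to $v\in B^*\setminus\{0\}$, and let $f(x)=\arctan v(x)$. A hyperplane $P(w,t)$ missing $K$ misses this line, so $w\perp v$. Then $v(x)$ is a centred Gaussian variable under $\mu_{P(w,t)}$, and $Gf(P(w,t))=0$. But $f$ does not vanish identically on the nonempty open set $H\setminus K$.

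*(b) implies (a).* Let $h(w)=\sup_{x\in K}\langle w,x\rangle$, and let $\Gamma$ be the convex cone $\{h<\infty\}$. Let $M$ be the closed span of $\Gamma$ in $H$, and put $L=M^\perp$. By the Hahn–Banach theorem,
$$K=\bigcap_{w\in\Gamma\setminus\{0\}}\{x\in H:\langle w,x\rangle\le h(w)\}.$$
Thus $K+L=K$. By (b), $L\cap B^*=\{0\}$, which means that $M$ is dense in $B$.

Let $f$ satisfy the hypothesis of (a). Fix $w\in\Gamma\setminus\{0\}$ and put
$$Q=\{m\in M:\langle w,m\rangle>h(w)\}.$$
It suffices to prove that $f=0$ on $Q+L=\{x\in H:\langle w,x\rangle>h(w)\}$.

Expanding in orthonormal bases of $M$ and $L$, write $x=Y+Z$ a.s. Here $Y$ and $Z$ are independent centred Gaussian vectors in $B$. They have Cameron–Martin spaces $M$ and $L$, and are measurable with respect to $\mathcal F_M$ and $\mathcal F_L$ respectively. The function $F(y)=\mathbb Ef(y+Z)$ is continuous on $B$, and $F(Y)=\mathbb E[f\mid\mathcal F_M]$.

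*Step 1: $F=0$ on $Q$.* We use the differentiation argument of Strichartz [15]; see also [5, Theorem B].

Let $c>h(w)$, $\theta\in C_c^\infty((c,\infty))$, $v\in\Gamma$ and $k\ge0$. Let $\psi$ be the $k$-fold primitive of $\theta$ that vanishes on $(-\infty,c]$. For small $s\ge0$ we have $w+sv\ne0$ and $h(w+sv)\le h(w)+sh(v)<c$. So $P(w+sv,t)$ misses $K$ for all $t\ge c$, and (1) gives
$$\mathbb E[f\,\psi(X_w+sX_v)]=0.$$
All derivatives of $\psi$ have polynomial growth. Differentiating $k$ times at $s=0+$ yields $\mathbb E[f\theta(X_w)X_v^k]=0$.

Lemma 9, applied to $f\theta(X_w)$ and $\Gamma$, shows that $\theta(X_w)F(Y)=0$ a.s. Since $c$ and $\theta$ were arbitrary, $F(Y)=0$ a.s. on $\{X_w>h(w)\}$.

Now let $m\in Q$ and $\delta>0$. A centred Gaussian measure on $B$ charges every ball about $0$. By symmetry, the event $\{|Y|_B<\delta,\ X_w\ge0\}$ therefore has positive probability. Translating by $m$ and using the Cameron–Martin theorem, so does
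$$\{|Y-m|_B<\delta,\ X_w>h(w)\}.$$
Thus $F$ has zeros arbitrarily close to $m$, and $F(m)=0$.

*Step 2: $F$ vanishes on a $B$-neighbourhood of each $m\in Q$.* Consider the functional $\langle w,\cdot\rangle$ on the normed space $(M,|\cdot|_B)$.

If it is continuous, then $Q$ is open in this space. The claim then follows from Step 1, the density of $M$ in $B$ and the continuity of $F$.

If it is discontinuous, its kernel $M_0$ is dense in $(M,|\cdot|_B)$, hence in $B$. Since $m+M_0\subset Q$, we get $F\equiv0$.

*Step 3: $f=0$ on $m+L$ for each $m\in Q$.* For $l\in L$ of small norm, the Cameron–Martin formula and Step 2 give
$$\mathbb E[f(m+Z)e^{X_l}]=e^{\|l\|^2/2}F(m+l)=0.$$
Differentiating along lines through $0$, we find that $\mathbb E[f(m+Z)X_l^k]=0$ for all $l\in L$ and $k\ge0$. By Lemma 9, the $\mathcal F_L$-measurable variable $f(m+Z)$ is zero a.s. The support of the law of $Z$ contains $L$, and $f$ is continuous. Hence $f=0$ on $m+L$. ∎

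## 6. Proof of Theorem 5

Let $\mathrm{He}_n$ be the monic Hermite polynomials for the weight $\varphi$. We use a theorem of Schur [14]: *over $\mathbb Q$, the polynomial $\mathrm{He}_n$ is irreducible for even $n>2$, and $\mathrm{He}_n(t)/t$ is irreducible for odd $n\ge3$.*

We have $\mathrm{He}_2=t^2-1$, and consecutive orthogonal polynomials have no common zero. Comparing degrees of minimal polynomials therefore shows that each $r>0$ is a zero of at most one $\mathrm{He}_n$.

Fix $v\in O$, and put $g=G_vf$, a bounded function. Let $(e_n)$ be an orthonormal sequence in $v^\perp$. For $0<\rho<1$ put $\sigma=\sqrt{1-\rho^2}$ and $u_n=\rho v+\sigma e_n$. Since $\|u_n-v\|^2=2-2\rho$, all the $u_n$ lie in $O$ when $\rho$ is close to $1$.

The unit vector $\sigma v-\rho e_n$ is orthogonal to $u_n$. Hence $\mu_{P(u_n,r)}$ is the law of
$$(x-X_vv-X_{e_n}e_n)+ru_n+X_v(\sigma v-\rho e_n),$$
which equals
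$$(x-X_vv)+(\rho r+\sigma X_v)v+(\sigma r-\rho X_v-X_{e_n})e_n .$$
The embedding $H\to B$ is compact, so $|e_n|_B\to0$. The last term therefore tends to zero in probability. Since $f\in C_b(B)$ and $Gf(P(u_n,r))=0$, we obtain
$$\mathbb E\,g(\rho r+\sigma X_v)=0\quad\text{for all }\rho<1\text{ close to }1.\tag{7}$$

Expand $g=\sum a_n\mathrm{He}_n$ in $L^2(\varphi\,dt)$. For $0<\rho<1$, the law of $\rho r+\sigma X_v$ has a bounded density with respect to $\varphi\,dt$. We may therefore integrate term by term, and Mehler's formula gives
$$\mathbb E\,g(\rho r+\sigma X_v)=\sum_na_n\mathrm{He}_n(r)\rho^n\qquad(0<\rho<1).$$
By (7), this power series vanishes on an interval. Thus $a_n\mathrm{He}_n(r)=0$ for every $n$.

It follows that $g$ is a multiple of a single $\mathrm{He}_n$ with $n\ge1$. Since $g$ is bounded, $g=0$ a.e. Hence $O\subset N(f)$, and the cone $N(f)$ contains a ball. By (∗), $f=0$ a.e. As $f$ is continuous and $\mu$ has full support, $f\equiv0$. ∎

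**Remark.** Odd functions show that Theorem 5 fails for $r=0$. Boundedness cannot be dropped either. For $v\in B^*\cap S$, the function $f(x)=v(x)^2-1$ has $G_uf(t)=\langle u,v\rangle^2(t^2-1)$ for all $u\in S$. Its transform thus vanishes on every hyperplane tangent to the unit sphere.
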